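\documentclass[10pt, a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\begin{document}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\Qed{\hfill$\square$\medskip}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Sp{\mathrm{Sp}}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\def\Res{\mathrm{Res}}

\title{Kodaira fibrations of genus $3$\\ with prescribed monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the algebraic groups over $\Q$ which are connected monodromy groups of Kodaira fibrations of genus $3$. They are $\Sp_6$, $\Sp_4$, the groups $\SL_2$ over totally real fields of degree $2$ or $3$, the groups $\SU(2,1)$ of imaginary quadratic fields and the norm one groups of indefinite quaternion division algebras over $\Q$. Every such field and every such algebra occurs. Using double covers, we also obtain Kodaira fibrations with relative irregularity $1$ in every genus $g\geq 3$.
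\end{abstract}

\section{Introduction}

A Kodaira fibration is a smooth non-isotrivial fibration $f:S\to B$ of a smooth projective surface over a smooth projective curve. The genus $g$ of its fibres is at least $3$. The first examples, due to Kodaira \cite{Ko} and Atiyah \cite{At}, are branched covers of products of curves. Others are obtained by cutting the Satake compactification of the moduli space of curves with general hyperplanes, and explicit complete curves in $\mathcal M_3$ have recently been given in \cite{GR}.

A basic invariant of $f$ is its connected monodromy group, the identity component of the Zariski closure of the image of $\pi_1(B)$ in $\Sp_{2g}(\Q)$. Arapura \cite{Ar} studied the restrictions that Hodge theory imposes on the monodromy of a fibration, and it is natural to ask which groups occur for Kodaira fibrations. Flapan \cite{Fl1} took up this problem for $g=3$. She restricted the possible groups and classified those which come from a general complete intersection curve in a locus of Jacobians with extra endomorphisms. This method needs the products of polarized abelian varieties to have codimension at least $2$ in the locus. It does not apply when the Jacobians have a fixed elliptic factor, because the products then form a divisor.

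Fibrations with a fixed part were studied by Bregman \cite{Br}, who proved that $S$ is a branched cover of a product of curves if the relative irregularity $q_f=q(S)-g(B)$ is $1$ or $2$. In \cite{Fl2} Flapan constructs complete families of indecomposable non-simple abelian varieties, and derives from them a Kodaira fibration of genus $4$.

Here we solve the problem for $g=3$: every group allowed by Hodge theory occurs, in each of its $\Q$-forms. The two main cases are the unitary groups and $\Sp_4$. For each imaginary quadratic field we construct a Picard modular surface which parametrizes only finitely many products. For $\Sp_4$ we find many Humbert surfaces disjoint from the divisor of products, and a theorem of Borcherds allows us to move them in a pencil. We then show that $q_f=1$ occurs in every genus $g\geq 3$. The case $g=4$ of this last statement is close to \cite{Fl2} and is included for completeness.

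Section \ref{facts} collects known facts about monodromy, and Section \ref{gluing} explains how to attach a fixed elliptic curve to a family of abelian varieties. The main results, Theorems \ref{main} and \ref{irregularity}, are stated in Section \ref{poss}. The examples which complete their proofs occupy Section \ref{examples}.

\bigskip
\noindent{\bf Notation}

The ground field is $\mathbb C$. A {\em family} of abelian varieties is a polarized abelian scheme over a smooth connected quasi-projective variety. It is {\em isotrivial} if all its fibres are isomorphic. A point is {\em very general} if it lies outside a suitable countable union of proper closed subsets.

A principally polarized abelian variety is {\em decomposable} if it is a product of two nonzero principally polarized abelian varieties. Polarizations are identified with their cohomology classes.

For an arithmetic quotient $Y$ of a bounded symmetric domain, $\overline Y$ is the Baily--Borel compactification \cite{BB}, which is normal and projective, and $\partial Y=\overline Y\setminus Y$.

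\section{General facts on monodromy}\label{facts}

Let $A\to Y$ be a family of abelian varieties and let $G(A)$ be its connected monodromy group, acting on $H_1(A_y,\Q)$. For a smooth fibration $f$ we write $G(f)$ for the group of its family of Jacobians. We use the following facts (see \cite[\S 4]{De} and \cite[Theorem 1]{An}).
\begin{description}
\item[(i)] $G(A)$ is unchanged by isogenies and by dominant base change.
\item[(ii)] The monodromy invariants form a Hodge substructure which does not depend on $y$. The group $G(A)$ is trivial if and only if $A$ is isotrivial. For a Kodaira fibration the invariants have dimension $2q_f$.
\item[(iii)] If $y$ is very general, $G(A)$ is a normal subgroup of the derived group of the Hodge group of $A_y$. After a finite \'etale base change, all endomorphisms of $A_y$ extend to $A$.
\item[(iv)] A family of elliptic curves over a complete curve is isotrivial, since its $j$-invariant is a regular function.
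\end{description}

\begin{proposition}[{\it cf.} \cite{MZ}, \cite{Fl1}]\label{table}
Let $A\to Y$ be a non-isotrivial family whose very general fibre is simple, of dimension $2$ or $3$, with endomorphism algebra $D$. The possibilities are:
\begin{center}
\begin{tabular}{c|l|l}
$\dim A_y$ & $D$ & $G(A)$\\ \hline
$3$ & $\Q$ & $\Sp_6$\\
$3$ & a totally real cubic field & $\Res_{D/\Q}\SL_2$\\
$3$ & an imaginary quadratic field & $\SU_D(2,1)$\\
$2$ & $\Q$ & $\Sp_4$\\
$2$ & a real quadratic field & $\Res_{D/\Q}\SL_2$\\
$2$ & an indefinite quaternion division algebra over $\Q$ & $\SL_1(D)$
\end{tabular}
\end{center}
Here $\SU_D(2,1)$ is the special unitary group of $z_1\bar z_1+z_2\bar z_2-z_3\bar z_3$ on $D^3$.
\end{proposition}
{\bf Proof:}
By (ii) and (iii), the Hodge group of a very general fibre is not a torus. The remaining endomorphism algebras and their Hodge groups are listed in \cite[\S 2]{MZ}, and the last column contains the derived groups. (All Hermitian forms of signature $(2,1)$ over a given imaginary quadratic field are similar.) These groups are almost simple over $\Q$, so (ii) and (iii) give the result. \Qed

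The next two lemmas are standard.

\begin{lemma}\label{torelli}
Let $X\to B_0$ be a non-isotrivial family of indecomposable principally polarized abelian varieties of dimension $g$ over a complete curve. Suppose that $g=3$, or that $g=4$ and the Schottky form vanishes on $B_0$. Then the pullback of $X$ to some finite cover $B$ of $B_0$ is the family of Jacobians of a Kodaira fibration.
\end{lemma}
{\bf Proof:}
The fibres lie in the closure of the Jacobian locus (for $g=4$ see \cite{Ig}). This closure is the image of the proper Torelli map on stable curves of compact type, and such a curve is smooth if its Jacobian is indecomposable. Thus the Torelli map $\mathcal M_g(3)\to\mathcal A_g(3)$ of fine moduli spaces with level $3$ structure is finite over the indecomposable locus. After adding a level structure to $X$, its image contains the image of $B_0$. Take for $B$ the normalization of a one-dimensional component of the fibre product. \Qed

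\begin{lemma}\label{cut}
Let $Y$ be the quotient of a bounded symmetric domain by a torsion-free arithmetic subgroup $\Gamma$ of one of the groups $G$ in Proposition \ref{table}. Let $A\to Y$ be a family with monodromy $\Gamma$, and let $Z\subset Y$ be closed. If $Z\cup\partial Y$ has codimension at least $2$ in $\overline Y$, there is a smooth complete curve $B\subset Y\setminus Z$ with $G(A|_B)=G$.
\end{lemma}
{\bf Proof:}
A general complete intersection curve $B\subset\overline Y$ misses $Z\cup\partial Y$. The map $\pi_1(B)\to\pi_1(Y)$ is surjective by the Lefschetz theorem for quasi-projective varieties \cite[II.1.2]{GM}, and $\Gamma$ is Zariski dense in $G$ by Borel's density theorem. \Qed

\section{Adding a fixed elliptic curve}\label{gluing}

We call a polarization $L$ on an abelian variety {\em admissible} if it has type $(1,\ldots,1,d)$ and its restriction to each nonzero abelian subvariety is not principal.

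\begin{remark}\label{sum}
A polarization of type $(1,\ldots,1,d)$ which is a sum $L_1+L_2$ of two ample classes is admissible. Indeed, on an abelian subvariety of dimension $n>0$ one has $(L_1+L_2)^n\geq L_1^n+L_2^n\geq 2\cdot n!$.
\end{remark}

The construction below is the usual gluing along torsion subgroups (see \cite{FK} and \cite[\S 12.1]{BL}).

\begin{proposition}\label{glue}
Let $(A,L)\to T$ be a family whose polarization is admissible on every fibre. Suppose that only countably many fibres contain an elliptic curve. Then, after a finite \'etale base change, there are an elliptic curve $E$ and a family $X\to T$ of indecomposable principally polarized abelian varieties which is isogenous to $E\times A$.
\end{proposition}
{\bf Proof:}
Choose $E$ with $\mathrm{Hom}(E,A_t)=0$ for all $t$, and give it the polarization of degree $d$. After a finite \'etale base change the kernel $K(L)\simeq(\Z/d)^2$ of $L$ is constant. Choose an isomorphism $E[d]\to K(L)$ which inverts the Weil pairing. Its graph is a maximal isotropic subgroup of the kernel of the product polarization. So this polarization descends to a principal polarization on the quotient $X$ of $E\times A$ by the graph. Both $E$ and $A_t$ embed in $X_t$, as orthogonal complements of each other.

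Suppose that $X_t=X_1\times X_2$ is decomposable. Since $\mathrm{Hom}(E,A_t)=0$, the two projectors preserve $E$, and one of them vanishes on it. We may therefore assume that $E\subset X_1$. Then $X_2\subset A_t$ and $L$ is principal on $X_2$, a contradiction. \Qed

\begin{remark}\label{surfaces}
Let $A$ be a non-isotrivial family of admissibly polarized abelian surfaces over a complete curve. Its very general fibre is simple, by {\rm (iii)} and {\rm (iv)}. So Proposition \ref{glue} and Lemma \ref{torelli} give a Kodaira fibration $f:S\to B$ of genus $3$ with $G(f)=G(A)$ and $q_f=1$. After a finite base change $f$ has a section. The Abel--Jacobi map followed by $X\to X/A\simeq E$ is then a morphism $\phi:S\to E$ which is nonconstant on every fibre.
\end{remark}

\section{The possible groups}\label{poss}

\begin{theorem}\label{main}
An algebraic group over $\Q$ is isomorphic to the connected monodromy group of a Kodaira fibration of genus $3$ if and only if it is one of the following:
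\begin{description}
\item[a)] $\Sp_6$;
\item[b)] $\Res_{F/\Q}\SL_2$, with $F$ any totally real cubic field;
\item[c)] $\SU_K(2,1)$, with $K$ any imaginary quadratic field;
\item[d)] $\Sp_4$;
\item[e)] $\Res_{F/\Q}\SL_2$, with $F$ any real quadratic field;
\item[f)] $\SL_1(D)$, with $D$ any indefinite quaternion division algebra over $\Q$.
\end{description}
In cases {\rm a), b), c)} one has $q_f=0$. In cases {\rm d), e), f)} one has $q_f=1$ after a finite \'etale base change.
\end{theorem}
{\bf Proof:}
Let $f$ be a Kodaira fibration of genus $3$ and let $J$ be the Jacobian of a very general fibre. The family of Jacobians is not isotrivial, by Torelli's theorem.

\medskip\noindent{\bf Case 1:} $J$ is simple.\\
Proposition \ref{table} gives a), b) or c). These groups fix no nonzero vector, hence $q_f=0$.

\medskip\noindent{\bf Case 2:} $J$ is not simple.\\
By (iii), after a finite \'etale base change the family splits up to isogeny as $J$ does. Its elliptic factors are isotrivial, and become constant after another such base change. So the family is isogenous to $E\times A$, where $E$ is constant and $A$ is a non-isotrivial family of surfaces with simple very general fibre. Proposition \ref{table} gives d), e) or f), and $q_f=1$.

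\medskip
All the groups in the list are realized in Sections \ref{easy}--\ref{sp4}. \Qed

The fibrations in Case 2 lead to the following result in higher genus, proved in Section \ref{higher}.

\begin{theorem}\label{irregularity}
For every $g\geq 3$ there is a Kodaira fibration of genus $g$ with $q_f=1$.
\end{theorem}

\section{Examples}\label{examples}

\subsection{Cases a), b), e) and f)}\label{easy}

The first two cases use only hyperplane sections, as in \cite{Ar} and \cite{Fl1}. In $\mathcal A_3(3)$ the decomposable locus has codimension $2$ and the boundary has codimension $3$. Lemmas \ref{cut} and \ref{torelli} give a).

For b), let $Y$ be a Hilbert modular threefold, with level structure, of principally polarized abelian threefolds with multiplication by $\mathcal O_F$. Its boundary is finite. The field $F$ acts on the rational homology of each isotypic factor of a fibre, so a non-simple fibre is isogenous to the cube of an elliptic curve. Such fibres lie on countably many curves. Hence the decomposable locus has dimension at most $1$, and the same two lemmas apply.

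For e), take a Hilbert modular surface for $F$ and apply Lemma \ref{cut} with $Z=\emptyset$. For f), take a Shimura curve for $D$ with level structure, which is already complete. In both cases we have a family $A$ of abelian surfaces over a complete curve with the required group $G(A)$.

The invariant classes of type $(1,1)$ in $H^2(A_t,\Z)$ form a primitive sublattice of rank $2$ in case e) and of rank $3$ in case f). Choose a basis $L_1,M,\ldots$ of it with $L_1$ ample. For large $n$ the class $L_2=nL_1+M$ satisfies $L_2^2>0$ and $L_1L_2>0$, so it is ample on every fibre. The class $L_1+L_2$ is primitive, hence of type $(1,d)$. Remarks \ref{sum} and \ref{surfaces} now give e) and f).

\subsection{The unitary groups}\label{unitary}

Let $K=\Q(\theta)$, where $\theta^2=-m$ and $m$ is a squarefree positive integer. On $V=K^3$ consider the Hermitian form and the rational symplectic form
$$h(z,w)=z_1\bar w_1+z_2\bar w_2-z_3\bar w_3,\qquad \psi(z,w)=\frac{h(w,z)-h(z,w)}{2\theta}.$$
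Thus $\psi(z,\theta z)=h(z,z)$. We regard $V_\R$ as a complex vector space with $i=\theta/\sqrt m$.

Let $\mathbb B$ be the ball of negative complex lines $N\subset V_\R$. Let $\sigma_N$ act as $-1$ on $N$ and as $1$ on $N^\perp$, and set $J_N=i\sigma_N$. This complex structure preserves $\psi$, and $\psi(x,J_Nx)>0$ for $x\neq 0$. So each lattice $\Lambda\subset V$ which is self-dual for $\psi$ defines principally polarized abelian threefolds
$$X_N=(V_\R/\Lambda,J_N),\qquad N\in\mathbb B.$$
We will choose $\Lambda$, not stable under $\mathcal O_K$, so that only countably many $X_N$ are decomposable.

\medskip\noindent{\bf Step 1:} {\em The lattice.}\\
Let $p$ be a prime and let $x_1,x_2,x_3$ be an $h$-orthogonal basis of $V\otimes\Q_p$ over $K_p=K\otimes\Q_p$. Put $c_j=h(x_j,x_j)$ and $y_j=\theta x_j/c_j$. The $x_j,y_j$ form a symplectic basis, so they span a self-dual $\Z_p$-lattice $\Lambda_p$.

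Hermitian spaces over $K_p$ are classified by their rank and their determinant modulo norms (\cite{Ja}; if $p$ splits, every element is a norm). We may therefore prescribe any $c_j\in\Q_p^*$ such that $-c_1c_2c_3$ is a norm. Fix a prime $\ell\nmid 2m$ which splits in $K$ and a non-square $u\in\Z_\ell^*$, and choose
$$
(c_1,c_2,c_3)=
\begin{cases}
(-p^{-4},-p^{-8},-p^{-12}) & \text{if } p\mid 2m,\\
(\ell^{-2},-u\ell^{-2},\ell^{-1}) & \text{if } p=\ell.
\end{cases}
$$
At all other primes use the standard basis of $K^3$. There is a unique lattice $\Lambda\subset V$ with completions $\Lambda_p$, and it is self-dual.

In Steps 2--4, $\Pi\subset\Lambda$ is a sublattice of rank $2$ on which $\psi$ is unimodular. Hence $\Lambda=\Pi\oplus\Pi^\perp$.

\medskip\noindent{\bf Step 2:} {\em The function $h(x,x)$ does not vanish identically on $\Pi$.}\\
For $x=\sum(a_jx_j+b_jy_j)\in\Lambda_\ell$ we have $h(x,x)=\sum(c_ja_j^2+mb_j^2/c_j)$, so
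$$\ell^2h(x,x)\equiv a_1^2-ua_2^2+\ell a_3^2\pmod{\ell^3}.$$
If $h(x,x)=0$, then $\ell$ divides $a_1$ and $a_2$, and then also $a_3$. The value of $\psi$ on two such vectors is divisible by $\ell$. So they cannot form a basis of $\Pi$.

\medskip\noindent{\bf Step 3:} {\em If $\Pi\otimes\Q=Kz$ for some $z\in V$, then $h(z,z)<0$.}\\
We show that $-h(z,z)$ is a norm from $K_p$ for every prime $p$. By Hilbert reciprocity it is then a norm at the real place as well, hence positive. There is nothing to prove for $p=\ell$.

The projector $\pi(x)=h(x,z)z/h(z,z)$ preserves $\Lambda$. Write $z=\sum z_jx_j$ in the basis chosen at $p$. The matrix of $\pi$ has entries $\pi_{jk}=c_kz_j\bar z_k/h(z,z)$, so that
$$\pi_{jj}\in\Q_p,\qquad \pi_{11}+\pi_{22}+\pi_{33}=1,\qquad \pi_{jk}\pi_{kj}=\pi_{jj}\pi_{kk}.$$
For $p\neq\ell$ we have $\Lambda_p=\bigoplus R_jx_j$ with $R_j=\Z_p[\theta/c_j]$. Therefore $\pi_{jk}R_k\subset R_j$. In particular all $\pi_{jj}$ lie in $\Z_p$, and one of them, say $\pi_{ss}$, is a unit. Moreover
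\begin{equation}\label{norm}
-h(z,z)=\frac{-c_s}{\pi_{ss}}\,z_s\bar z_s.
\end{equation}
If $p\nmid 2m\ell$, then $-c_s/\pi_{ss}$ is a unit and $K_p$ is unramified, so (\ref{norm}) is a norm.

Suppose that $p\mid 2m$ and let $j<k$. With $\eta=p^{4j}\theta$ we have $R_j=\Z_p[\eta]$ and $R_k\subset\Z_p[p^4\eta]$. Write $\pi_{kj}=a+b\eta$. Both $\pi_{kj}$ and $\pi_{kj}\eta$ belong to $R_k$, so $p^4$ divides $b$ and $a$. Since $\pi_{jk}\in R_j$, we get
$$\pi_{jj}\pi_{kk}=\pi_{jk}\pi_{kj}\in p^4R_j\cap\Q_p=p^4\Z_p.$$
Thus the two diagonal entries other than $\pi_{ss}$ are divisible by $p^4$. It follows that $\pi_{ss}\in 1+p^4\Z_p$ is a square. As $-c_s$ is a square too, (\ref{norm}) is a norm.

\medskip\noindent{\bf Step 4:} {\em The plane $\Pi_\R$ is stable under $J_N$ for at most one $N\in\mathbb B$.}\\
Suppose that it is stable under $J_N$ and $J_{N'}$, with $N\neq N'$. Then it is stable under $\tau=\sigma_N\sigma_{N'}=-J_NJ_{N'}$. This isometry is the identity on the positive complex line $P=(N+N')^\perp$. On $N+N'$ it has determinant $1$ and trace $4|h(n,n')|^2-2>2$, where $n\in N$ and $n'\in N'$ have norm $-1$. So its other two eigenvalues are real numbers $t>1$ and $t^{-1}$, and $\tau$ is diagonalizable over $\R$.

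Since $\tau$ preserves $\psi$, it has determinant $1$ on $\Pi_\R$. If it is the identity there, then $\Pi_\R=P$, contradicting Step 3. Otherwise $\Pi_\R$ contains a vector $v\neq 0$ with $\tau v=tv$, which forces $h(v,v)=0$. Every $x\in\Pi_\R$ has the form $(a+bJ_N)v$ with $a,b\in\R$, and then $h(x,x)=(a^2+b^2)h(v,v)=0$. This contradicts Step 2.

\medskip\noindent{\bf Step 5:} {\em The fibration.}\\
A decomposable $X_N$ has an elliptic factor, whose homology is a sublattice $\Pi$ as above with $J_N\Pi_\R=\Pi_\R$. By Step 4 this happens for only countably many $N$.

Let $\Gamma$ be a neat subgroup of finite index in the stabilizer of $\Lambda$ in $\SU_K(2,1)$. The $X_N$ form a family over the surface $Y=\Gamma\backslash\mathbb B$. Its decomposable locus is Zariski closed and countable, hence finite, and $\partial Y$ is finite too. Lemmas \ref{cut} and \ref{torelli} give c).

\subsection{The group $\Sp_4$}\label{sp4}

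A very general fibre must now have Picard number $1$, so Remark \ref{sum} does not apply directly.

Let $p\geq 37$ be a prime and let $Y$ be the moduli threefold of abelian surfaces $(A,L)$ with a polarization of type $(1,p)$. Its boundary has dimension $1$. Let $H\subset Y$ be the locus where $L$ is not admissible. This means that $A$ contains an elliptic curve of degree $1$, and then $(A,L)$ is a polarized product of elliptic curves of degrees $1$ and $p$. So $H$ is the image of a morphism $\mathbb A^2\to Y$, the coordinates being the two $j$-invariants.

The lattice $H^2(A,\Z)$ is a sum of three hyperbolic planes, with standard bases $e_j,f_j$, and we may assume that $L=e_1+pf_1$. The lattice $T=L^\perp$ has signature $(2,3)$, and $T^*/T\simeq\Z/2p$. The threefold $Y$ is a quotient of the period domain of $T$ by an arithmetic group acting trivially on $T^*/T$.

For integers $r,a$ with $\Delta=r^2-4pa>0$, let $Z_{r,a}$ be the Heegner divisor defined by the classes $M\in H^2(A,\Z)$ with
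$$LM=r,\qquad M^2=2a.$$
Its support is the locus where some such $M$ is algebraic. The projections of these classes to $T^*$ are exactly the vectors of square $-\Delta/2p$ in one coset of $T$.

We need the following theorem of Borcherds (\cite[Theorem 4.5]{Bo}, completed by \cite{Mc}): {\em the classes of the Heegner divisors in $\mathrm{Cl}(Y)\otimes\mathbb C$ are the nonconstant Fourier coefficients of a holomorphic modular form of weight $5/2$ for the dual Weil representation of $\mathrm{Mp}_2(\Z)$ on $\mathbb C[T^*/T]$.}

\medskip\noindent{\bf Step 1:} {\em The classes of the $Z_{r,a}$ span a space of dimension at most $2p$.}\\
It is enough to bound the dimension of the space of these modular forms. The representation is unitary of dimension $2p$, and the exponents in each of the $2p$ components of a form lie in a single class modulo $\Z$. So at most $2p$ coefficients have exponent less than $1$.

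Suppose that they all vanish for a form $F$. With $\eta$ the Dedekind function, $\|F/\eta^5\|^2$ is subharmonic, invariant under $\SL_2(\Z)$, and tends to $0$ at the cusp. Hence $F=0$.

\medskip\noindent{\bf Step 2:} {\em Divisors disjoint from $H$.}\\
Let $I$ be the set of pairs $(r,a)$ with $1\leq r\leq p$ and $1\leq a<r^2/4p$. Then
$$|I|\geq\sum_{r=1}^p\Big(\frac{r^2}{4p}-1\Big)>\frac{p^2}{12}-p>2p.$$
Let $Z$ be the union of the supports of the $Z_{r,a}$ with $(r,a)\in I$. At a point of $Z$ there is an algebraic class $M$ with
$$M^2>0,\quad LM>0,\quad (L-M)^2=2(p-r+a)>0,\quad L(L-M)=2p-r>0.$$
So $M$ and $L-M$ are ample, and $Z\cap H=\emptyset$ by Remark \ref{sum}.

\medskip\noindent{\bf Claim:} The divisors $Z_{r,a}$, $(r,a)\in I$, are linearly independent, and the closure $\overline Z$ meets $\partial Y$ in a finite set.\\
{\em Proof}: If $1\leq r,s\leq p$ and $r^2\equiv s^2\pmod{4p}$, then $r\equiv s\pmod 2$ and $r\equiv\pm s\pmod p$, hence $r=s$. Consequently the numbers $\Delta=r^2-4pa$, $(r,a)\in I$, are distinct and none of them is a square.

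The class $M_0=rf_1+e_2+af_2$ defines a component of $Z_{r,a}$, and $\Z L+\Z M_0$ is a primitive sublattice. It is therefore the N\'eron--Severi lattice at a very general point of this component. For every class $M$ in it, $(LM)^2-L^2M^2$ is a multiple of $\Delta$. So this component lies in no $Z_{r',a'}$ with smaller $\Delta$, which proves the independence.

Each component of $Z$ is the image of an arithmetic quotient $Y'$ of the period domain of a lattice $\{L,M\}^\perp$ of signature $(2,2)$. The determinant of this lattice is $\Delta$ modulo squares, so it contains no isotropic plane. Thus $\partial Y'$ is finite. The map $Y'\to Y$ extends to the Baily--Borel compactifications, and the second assertion follows. $\diamondsuit$

\medskip\noindent{\bf Step 3:} {\em A pencil.}\\
By Steps 1 and 2, some nonzero integral combination of the $Z_{r,a}$, $(r,a)\in I$, is the divisor of a rational function $\varphi$ on $Y$. This function is not constant. Since $\overline Y$ is normal and $\partial Y$ has codimension $2$, it is regular and nowhere zero on $\overline Y\setminus\overline Z$.

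In particular $\varphi$ is regular at all but finitely many points of $\partial Y$, and at every point of $H$. Its pullback to $\mathbb A^2$ is a polynomial without zeros. Hence $\varphi$ is constant on $H$.

\medskip\noindent{\bf Step 4:} {\em The fibration.}\\
Choose a very general $y\in Y\setminus Z$. The corresponding abelian surface has endomorphism ring $\Z$. Moreover $\varphi(y)$ differs from the value of $\varphi$ on $H$, and from its value on any boundary curve where it is constant.

Let $\Sigma$ be an irreducible component through $y$ of the closure in $\overline Y$ of the level set $\{\varphi=\varphi(y)\}\subset Y\setminus Z$. By Step 3, $\Sigma$ is a projective surface disjoint from $H$, and $\Sigma\cap\partial Y$ is finite. A hyperplane through $y$ which avoids this finite set cuts $\Sigma$ in a complete curve contained in $Y\setminus H$.

Take an irreducible component of this curve through $y$. A smooth finite cover of it carries a non-isotrivial family $A$ of admissibly polarized abelian surfaces. One fibre has endomorphism ring $\Z$, so by (iii) the very general fibre does too. Then $G(A)=\Sp_4$ by Proposition \ref{table}, and Remark \ref{surfaces} gives d). The proof of Theorem \ref{main} is complete.

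\subsection{Higher genus}\label{higher}

{\bf Proof of Theorem \ref{irregularity}:}
Let $f:S\to B$ and $\phi:S\to E$ be as in Remark \ref{surfaces}, for any of the families constructed in cases d), e), f). This gives $g=3$. The subspace fixed by $G(f)$ has dimension $2$.

\medskip\noindent{\bf Case 1:} $g=4$.\\
Let $\omega=2\cos(2\pi/7)$ and consider the Hilbert modular threefold of Section \ref{easy} for $F=\Q(\omega)$, whose ring of integers is $\Z[\omega]$. Composing the principal polarization with $3+\omega$ gives a polarization of type $(1,1,13)$, because $3+\omega$ has norm $13$. It is admissible by Remark \ref{sum}, since $1$ and $2+\omega$ are totally positive.

Let $A\to T$ be the restriction of this family to a general hyperplane section, which is a smooth complete surface. Its non-simple fibres are isogenous to cubes of elliptic curves. By (iv) they cannot fill a curve in $T$, so they are countable in number. Proposition \ref{glue} gives, after a finite \'etale base change, a family of indecomposable principally polarized fourfolds isogenous to $E'\times A$, with $E'$ constant.

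The map $T\to\mathcal A_4$ is finite and the Schottky form is a section of an ample line bundle, so this form vanishes on a complete curve in $T$. Apply Lemma \ref{torelli} to the normalization of a component of it. Over the resulting base, the invariants of $A$ form a proper Hodge substructure which is stable under $F$. Its dimension is even, divisible by $3$ and less than $6$, hence zero. So $q_f=1$.

\medskip\noindent{\bf Case 2:} $g=5$.\\
After a finite base change there is an \'etale double cover $S'\to S$ which is connected on the fibres. The induced fibration $f':S'\to B$ has genus $5$, and
$$\deg f'_*\omega_{f'}=\tfrac1{12}K_{f'}^2=\tfrac2{12}K_f^2=2\deg f_*\omega_f>0.$$
So the Hodge bundle of the family of Prym surfaces has positive degree, and this family is not isotrivial. It has no nonzero invariants: otherwise it would contain a constant elliptic curve, whose complement would be isotrivial by (iv). Hence $q_{f'}=1$.

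\medskip\noindent{\bf Case 3:} $g=5+k$, with $k\geq 1$.\\
We take double covers of the fibres of $f$ branched at $n=2k$ moving points. As in \cite{GH}, the map to $E$ is used to keep these points apart.

Let $\mathcal U$ parametrize a point $b\in B$, distinct points $p_1,\ldots,p_n\in S_b$, a double cover of $S_b$ branched exactly at them, and a level $3$ structure on the cover. The space $\mathcal U$ is finite and \'etale over the complement of the diagonals in the $n$-th fibre power of $f$. It carries a family of smooth curves of genus $g$ with an involution. Their first rational homology splits into eigenspaces $V^+\oplus V^-$, with $V^+=H_1(S_b,\Q)$.

Fix a fibre $C$ of $f$, and a cover of $C$ which is trivial outside a disc containing the $p_j$. Among the connected components of the part of $\mathcal U$ lying over $C$, let $U$ be one containing this cover.

\medskip\noindent{\bf Claim:} $\pi_1(U)$ acts irreducibly on $V^-$.\\
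{\em Proof}: An embedded arc joining two branch points and avoiding the others lifts to a cycle $\delta\in V^-$. By letting the two points approach along the arc and turn around each other, we see that a nonzero power of the transvection in $\delta$ belongs to the monodromy. So an invariant subspace either contains $\delta$ or is orthogonal to it. It suffices to find such cycles which span $V^-$ and have a connected intersection graph.

A chain of arcs in the disc gives a chain of cycles $\delta_1,\ldots,\delta_{n-1}$, which span a symplectic subspace of dimension $2k-2$. Let $\gamma_1,\ldots,\gamma_6$ be a chain of simple closed curves outside the disc which form a basis of $H_1(C,\Q)$. Let $\widehat\gamma_j$ be the difference of the two lifts of $\gamma_j$. The $\widehat\gamma_j$ span the orthogonal complement of the $\delta_j$ in $V^-$, and $\widehat\gamma_j\cdot\widehat\gamma_{j+1}=\pm2$.

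A band sum of the first arc with $\gamma_j$ is an arc which lifts to $\delta_1\pm\widehat\gamma_j$. If $k=1$, then $\delta_1=0$ and these six cycles suffice. If $k\geq 2$, each of them has intersection number $\pm1$ with $\delta_2$, and we add $\delta_1,\ldots,\delta_{n-1}$. $\diamondsuit$

\medskip
Define $\Phi:\mathcal U\to E^{n-1}$ by
$$\Phi=\big(\phi(p_2)-\phi(p_1),\ldots,\phi(p_n)-\phi(p_1)\big).$$
If these differences are distinct and nonzero, the points $p_j$ are automatically distinct. So $\Phi$ is proper over the open set of points with distinct nonzero coordinates, and there its fibres are finite over $B\times E$ by means of $(b,\phi(p_1))$.

Over a smaller dense open set, $\Phi|_U$ is a smooth proper family of curves. Let $B'$ be a connected component of the fibre over a point $\xi$ of this set. Using the Stein factorization, we see that the image of $\pi_1(B')$ in $\pi_1(U)$ is normal. By the Claim, the subspace of $V^-$ fixed by the connected monodromy group over $B'$ is $0$ or $V^-$.

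In the second case the covers would be isotrivial over $B'$, since $V^+$ is constant there. This is impossible: the branch points move, and by the theorem of de Franchis a given curve has only finitely many nonconstant maps to $C$. So the fixed subspace is $0$.

Let $T$ be a resolution of an irreducible component of $\Phi^{-1}(\xi)$ containing $B'$. Since $\dim\mathcal U=n+1$, this component has dimension at least $2$. It is finite over $B\times E$, so $T$ is a projective surface dominating $B$. By (i), the connected monodromy group over $T$ fixes exactly a plane in $V^+$. It fixes no nonzero vector in $V^-$, because $T$ contains a curve dominating $B'$.

By the Lefschetz theorem the same is true over a general hyperplane section of $T$. The family over this section is a Kodaira fibration of genus $g$. Its monodromy fixes the plane in $V^+$ coming from $E$, so its relative irregularity is $1$. \Qed

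\end{document}
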